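\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\kk}{{\bf k}}
\newcommand{\sR}{{}^{*}\!R}

\begin{document}

\title{The theta correspondence over finite fields as an equivalence of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Liu and Z. Wang proved that the theta lifting from $Sp_{2n}(q)$ to $SO_{2n+1}(q)$ takes a cuspidal unipotent representation to a cuspidal quadratic unipotent one. We show that, for all odd $q$ and all odd primes $\ell\nmid q$, this lifting comes from a splendid Morita equivalence of $\ell$-blocks, given by the Weil representation itself. In particular the unipotent blocks of $Sp_{2n}(q)$ and $SO_{2n+1}(q)$ have isomorphic source algebras. For symplectic-orthogonal dual pairs of arbitrary ranks, we determine all pairs of blocks between which the Weil representation induces a Morita equivalence.
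\end{abstract}

\maketitle

\section{Introduction}

The theta correspondence for a finite symplectic-orthogonal dual pair is the decomposition of the Weil representation under the two members of the pair. For even orthogonal groups its effect on unipotent representations was studied by J. Adams and A. Moy \cite{AM} and by A.-M. Aubert, J. Michel and R. Rouquier \cite{AMR}. For odd orthogonal groups and large $q$, D. Liu and Z. Wang \cite{LW} proved that the cuspidal unipotent representation of $Sp_{2n}(q)$, $n=k(k+1)$, first occurs with $O_{2n+1}(q)$, where it lifts to a cuspidal quadratic unipotent representation. They also showed that the lifting respects the associated Harish-Chandra series. The correspondence is now known for all irreducible characters and all odd $q$, by the work of S.-Y. Pan \cite{P2,P3}, of J.-J. Ma, C. Qiu and J. Zou \cite{MQZ} and of S. Kriz \cite{Kr}; see \cite{Au} for a survey. These results concern representations in characteristic zero. In this paper we prove that the theorem of Liu and Wang comes from an equivalence of categories of integral representations, and we find all equivalences of this kind.

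Let $q$ be odd and let $\ell$ be an odd prime not dividing $q$. Let $\Lambda$ be a sufficiently large $\ell$-adic ring, with fraction field $K$ and residue field $\kk$. The Weil representation $\omega$ is defined over $\Lambda$, and it is a bimodule for the two members of the dual pair. A block is called \emph{unipotent} if it contains a unipotent character. Let $\chi$ be the spinor norm character of an orthogonal group. The twists by $\chi$ of the unipotent characters are the $\theta$-representations of \cite{LW}, and we call the blocks containing them \emph{$\theta$-blocks}. A Morita equivalence of blocks is \emph{splendid} if it is given by an $\ell$-permutation bimodule. Our first result is as follows; see Theorem \ref{equal} for a more general form.

\begin{theorem}\label{main1}
Let $V$ be either of the two quadratic spaces of dimension $2n+1$ over ${\bf F}_q$, and let $e$ be the sum of the unipotent $\ell$-blocks of $Sp_{2n}(q)$. Then $e\omega$ induces a splendid Morita equivalence between the unipotent blocks of $Sp_{2n}(q)$ and the $\theta$-blocks of $SO(V)$. On irreducible characters this equivalence is the theta correspondence. It preserves cuspidality and Harish-Chandra series of simple modules, both over $K$ and over $\kk$.
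\end{theorem}

Extending scalars to $K$ and taking the cuspidal character gives the lifting found in \cite[Theorem 1.1]{LW}. A splendid Morita equivalence amounts to an isomorphism of source algebras, by a theorem of Puig and Scott (see \cite[\S9.7]{Li}). Twisting by $\chi$, we obtain a statement in which the Weil representation no longer appears.

\begin{corollary}\label{BC}
There is a bijection between the unipotent $\ell$-blocks of $Sp_{2n}(q)$ and those of $SO_{2n+1}(q)$ under which corresponding blocks have isomorphic source algebras over $\Lambda$. In particular they have the same decomposition matrices.
\end{corollary}

For even $q$ the two groups are isomorphic, so the corollary holds for all $q$. It is false for $\ell=2$.

Our second result treats dual pairs $(Sp(W),O(V))$ of arbitrary ranks. Every irreducible character has a semisimple \emph{label} in the dual group. Put $\epsilon=(-1)^{\dim V}$ for the group $Sp(W)$, and $\epsilon=1$ for the group $O(V)$. We call a block \emph{rigid} if none of its characters has a label with an eigenvalue $\epsilon z$, where $z\neq1$ has $\ell$-power order. We call it \emph{pure} if this also holds for $z=1$. (The eigenvalue $1$ which every element of $SO_{2n+1}$ possesses is not counted.) In the language of Fong and Srinivasan \cite{FS2}, a rigid block is one of weight zero at the eigenvalue $\epsilon$. The other weights are unrestricted, and the defect groups need not be abelian.

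\begin{theorem}\label{main2}
Let $b$ and $b'$ be $\ell$-blocks of $Sp(W)$ and $O(V)$.

(i) The bimodule $b\omega b'$ induces a Morita equivalence between $b$ and $b'$ if and only if it is nonzero and both $b$ and $b'$ are rigid.

(ii) Such an equivalence has an endo-permutation source. It is splendid if $\dim V$ is odd, or if the order of $q$ modulo $\ell$ is odd.

(iii) Every rigid block is linked to a pure block by a chain of these equivalences and of twists by $\det$.
\end{theorem}

The proofs use the description of the correspondence in characteristic zero, which we recall as Theorem \ref{char0}, together with three further ingredients. The first is the classical fact that the Weil representation is an endo-permutation module (cf. \cite{Da}), so that projectivity of its summands can be read from their characters. The second is Brou\'e's criterion for a Morita equivalence \cite{Br}. The third, needed only for splendidness, is the detection theorem for the Dade group \cite{BT,CT}.

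Let us compare these results with earlier work on blocks. The equivalences of Bonnaf\'e--Rouquier and Bonnaf\'e--Dat--Rouquier \cite{BR,BDR} reduce the study of blocks to isolated labels. Unipotent blocks and $\theta$-blocks are isolated, so that reduction says nothing about them. Their decomposition numbers have been studied for linear primes in \cite{GH} and in small rank in \cite{DM}, and perfect isometries for quadratic unipotent blocks were constructed in \cite{S2}. Categorical traces of Hecke categories offer another route to Morita equivalences; see A. Eteve \cite{Et} and the work on the Jordan decomposition cited there. We have not seen the latter, and it may contain the abstract Morita equivalences underlying Corollaries \ref{BC} and \ref{isolated}. What we claim as new is their realization by the Weil representation, the assertion about source algebras, and Theorem \ref{main2}. Over local fields, the equal rank correspondence has been interpreted as a Morita equivalence of $C^*$-algebras \cite{MS}, and a modular correspondence has been obtained for large $\ell$ \cite{Tr}.

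In \S\ref{sec2} we collect what we need about blocks and Deligne-Lusztig theory, and we derive a local property of rigid blocks. In \S\ref{sec3} we study the summands of the Weil representation and prove Theorem \ref{main1}. In \S\ref{sec4} we prove Theorem \ref{main2} by descending along first occurrences. We then apply it to isolated blocks and indicate what is left open.

Notations: ${\bf F}$ is the field of $q$ elements, of odd characteristic $p$, and $\ell\neq p$ is an odd prime. The ring $\Lambda$ is a complete discrete valuation ring of characteristic zero, with algebraically closed residue field $\kk$ of characteristic $\ell$, containing enough roots of unity for the groups considered. A lattice and its character are denoted by the same letter.

\section{Blocks and Deligne-Lusztig theory}\label{sec2}

\subsection{Blocks}\label{sec2.1}
A block of a finite group $H$ is a primitive central idempotent $b$ of $\Lambda H$. We write $\pi\in b$ if the irreducible character $\pi$ belongs to $b$. For a class function $f$, we write $bf$ for its component in the span of these characters.

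Let $t\in H$ be an $\ell$-element. Define a class function $d^tf$ on $C_H(t)$ by $d^tf(x)=f(tx)$ if $x$ is $\ell$-regular, and $d^tf(x)=0$ otherwise. Let $b_t$ be the sum of the blocks of $C_H(t)$ which induce to $b$. Brauer's second main theorem states that
\begin{equation}\label{brauer}
d^t(bf)=b_t\,d^tf .
\end{equation}
Let $\varphi$ be an irreducible character in $b_t$. There is a unique class function $f$ with $d^tf=d^1\varphi$ which is supported on the elements whose $\ell$-part is conjugate to $t$, and \eqref{brauer} shows that $f=bf$.

Let $e$ and $e'$ be sums of blocks of $H$ and $H'$. For a $\Lambda[H\times H']$-lattice $M$ we write $eMe'$ for $(e\otimes e')M$. We say that $M$ is an \emph{equivalence} between $e$ and $e'$ if it induces a Morita equivalence as a bimodule over $\Lambda He$ and $(\Lambda H'e')^{\rm op}$. One of our two groups will always be $O(V)$ or $SO_{2n+1}(q)$. In these groups every element is conjugate to its inverse, so inversion identifies each block algebra with its opposite.

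\begin{lemma}\label{broue}
Let $M$ be a $\Lambda[H\times H']$-lattice which is projective over $\Lambda H$ and over $\Lambda H'$. Suppose that its character is $\sum_i\pi_i\otimes\pi'_i$, where the $\pi_i$ are distinct irreducible characters and so are the $\pi_i'$. Then the $\pi_i$ are the characters of a sum of blocks $e$, the $\pi'_i$ are the characters of a sum of blocks $e'$, and $M$ is an equivalence between $e$ and $e'$.
\end{lemma}

\begin{proof}
The $\Lambda[H\times H]$-lattice $M\otimes_{\Lambda H'}M^*$ has character $\sum_i\pi_i\otimes\pi_i^\vee$, and it is projective over the second factor. The $\Lambda$-trace of any endomorphism of a projective $\Lambda H$-module is divisible by $|H|$, as one sees by extending the endomorphism by zero to a free module. Applying this to the action of $(h,1)$, we get $\sum_i\pi_i(1)\pi_i(h)\in|H|\Lambda$ for all $h\in H$. Thus the sum $e$ of the central idempotents of the $\pi_i$ lies in $\Lambda H$. The same holds for $H'$. The last assertion is now Brou\'e's criterion \cite{Br}, \cite[Theorem 9.18]{CE}: a bimodule which is projective on both sides is an equivalence over $\Lambda$ if it is one over $K$.
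\end{proof}

\subsection{Labels}
Let $G$ be the isometry group of a symplectic or quadratic space $X$ over ${\bf F}$, of rank $r=\lfloor\dim X/2\rfloor$. Let $G^\circ$ be $Sp(X)$ or $SO(X)$. Fix a sign $\epsilon$, with $\epsilon=1$ if $G$ is orthogonal.

A \emph{label} of an irreducible character $\pi$ of $G$ is a semisimple element $s$ of the dual group of $G^\circ$ whose Lusztig series contains a constituent of $\pi|_{G^\circ}$. The eigenvalues of $s$ are $x_1^{\pm1},\ldots,x_r^{\pm1}$, together with an extra $1$ if $G$ is symplectic. We attach to $\pi$ the multiset
\[
\Sigma(\pi)=\{\epsilon x_1^{\pm1},\ldots,\epsilon x_r^{\pm1}\}.
\]
The $\ell'$-part of the label is constant on each block of $G^\circ$, and each block contains a character whose label is an $\ell'$-element \cite[Theorem 9.12]{CE}. Hence the number
\[
\nu(b)=\#\{z\in\Sigma(\pi)\mid \text{the order of $z$ is not a power of }\ell\},\qquad \pi\in b,
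\]
depends only on the block $b$ of $G$. The block $b$ is rigid if no $\Sigma(\pi)$, $\pi\in b$, contains an element $z\neq 1$ of $\ell$-power order. It is pure if $\nu(b)=2r$. If no $\Sigma(\pi)$, $\pi\in b$, contains $1$, then $b$ is pure, as one sees from a character whose label is an $\ell'$-element.

\subsection{Centralizers of $\ell$-elements}\label{sec2.3}
Let $t\in G$ be an $\ell$-element. Write $X=X_0\oplus X_1$, where $X_0$ is the fixed space of $t$ and $X_1$ is its orthogonal complement. Then $\dim X_1$ is even, and
\[
C_G(t)=G_0\times L,
\]
where $G_0$ is the isometry group of $X_0$. The group $L$ is a product of groups $GL_m(q^d)$ with $\ell\mid q^d-1$ and $U_m(q^d)$ with $\ell\mid q^d+1$. The subgroup $G_0^\circ\times L$ is a twisted Levi subgroup of $G^\circ$. We define $\Sigma$ and $\nu$ for $L$ by means of the inclusion of dual groups.

For any product $L$ of general linear and unitary groups, define a linear character $\zeta=\zeta_L$ as follows. It is trivial if $\epsilon=1$. If $\epsilon=-1$, it is the quadratic character of the determinant on each factor. All entries of $\Sigma(\zeta_L)$ are equal to $1$. For $L$ as above, the block containing $\zeta_L$ is the only block of $L$ with $\nu=0$, by \cite{FS1}.

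Let $H$ be a twisted Levi subgroup of $G^\circ$. The Lusztig restriction $\sR_H^{G^\circ}$ preserves labels. For an $\ell$-element $y\in H$ it satisfies
\begin{equation}\label{commute}
d^y\circ\sR^{G^\circ}_H=\sR^{C_{G^\circ}(y)}_{C_H(y)}\circ d^y ,
\end{equation}
by \cite[Theorem 21.4]{CE}.

\begin{lemma}\label{local}
Let $b$ be a block of $G$, and let $c_0\otimes c_L$ be a block of $G_0\times L$ occurring in $b_t$.

(i) One has $\nu(b)=\nu(c_0)+\nu(c_L)$.

(ii) If $b$ is rigid, then $\nu(c_L)=\dim X_1$.
\end{lemma}

\begin{proof}
Choose $\pi_0\in c_0$, and choose $\pi_L\in c_L$ whose label is an $\ell'$-element. Let $f=bf$ be the class function attached to $\pi_0\otimes\pi_L$ in \S\ref{sec2.1}. Denote the restrictions of $f$ and $\pi_0$ to $G^\circ$ and $G_0^\circ$ by $f^\circ$ and $\pi_0^\circ$.

Take $H=G_0^\circ\times L$ and $y=t$ in \eqref{commute}. It follows that $\sR^{G^\circ}_Hf^\circ$ involves a character in a block covered by $c_0\otimes c_L$. The label of this character is also the label of a character in $b$. This gives (i).

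Suppose that $b$ is rigid and $\nu(c_L)<\dim X_1$. Then $1\in\Sigma(\pi_L)$. Choose a maximal torus $S$ of $L$ with $\sR^L_S\pi_L\neq0$. It is a product of tori $GL_1(q^d)$ and $U_1(q^d)$, and all characters in $\sR^L_S\pi_L$ have order prime to $\ell$. One of these characters restricts to $\zeta_T$ on one of the factors $T$ of $S$.

Now put $H=G_0^\circ\times S$, and let $\varphi$ be the component of $\sR^{G^\circ}_Hf^\circ$ on which the central subgroup $T_{\ell'}$ acts by $\zeta_T$. By \eqref{commute},
\[
d^t\,\sR^{G^\circ}_Hf^\circ=d^1(\pi_0^\circ\otimes\sR^L_S\pi_L),
\]
so $d^t\varphi\neq0$. By \eqref{commute} again, $d^y\varphi=0$ unless $y$ is conjugate to $t$ in $G$.

Since $b$ is rigid, $T_\ell$ acts trivially in every irreducible character occurring in $\varphi$. Hence $\varphi$ is invariant under translation by the component $t_T$ of $t$ in $T$, and so $d^y\varphi\neq0$ for $y=t\,t_T^{-1}$. But $y$ has a larger fixed space than $t$. This contradiction proves (ii).
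\end{proof}

We call $b$ \emph{locally rigid} if, for every $\ell$-element $t\ne1$, no block $c_0\otimes c_L$ in $b_t$ has $\nu(c_L)=0$. By Lemma \ref{local}, rigid blocks are locally rigid. The converse will be proved in \S\ref{sec4}.

\section{Weil representations and equivalences in equal rank}\label{sec3}

\subsection{The Weil representation over $\Lambda$}
Let $X$ and $X'$ be a symplectic space $W$ and a quadratic space $V$, in either order. Let $G$ and $G'$ be their isometry groups, and put $\WW=X\otimes X'$. We use the sign $\epsilon=(-1)^{\dim X'}$ for $G$, and the sign $(-1)^{\dim X}$ for $G'$.

Fix a nontrivial additive character of ${\bf F}$, and let $\omega=\omega_{X,X'}$ be the Weil representation of $Sp(\WW)$ defined in \cite{Ge}, restricted to $G\times G'$. We realize it on the $\Lambda$-valued functions on a Lagrangian. This is possible because Gauss sums are units of $\Lambda$. By a \emph{Weil module} for $(G,G')$ we mean $\omega$ or its twist by the determinant of the orthogonal group.

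As $p$ is invertible in $\Lambda$, the Heisenberg operators indexed by the vectors of $\WW$ form a basis of $\End_\Lambda(\omega)$. This basis is permuted by $Sp(\WW)$, so that
\begin{equation}\label{perm}
\End_\Lambda(\omega)\cong\Lambda[\WW]
\end{equation}
is a permutation module.

\begin{lemma}\label{fixed}
Let $M$ be a direct summand of a Weil module, and let $P$ be an $\ell$-subgroup of $G\times G'$.

(i) There is a $P$-stable subset $Y\subset\WW$ with $\End_\Lambda(M)\cong\Lambda[Y]$ as $\Lambda P$-modules. In particular, for $g\in P$, the character value $M(g)$ is nonzero if and only if $g$ has a fixed point in $Y$.

(ii) If $M(t,1)=0$ for all $\ell$-elements $t\neq1$ of $G$, then $M$ is projective over $\Lambda G$.
\end{lemma}

\begin{proof}
The module $\End_\Lambda(M)$ is a summand of $\Lambda[\WW]$, and transitive permutation modules of $P$ are indecomposable. So (i) follows from the Krull--Schmidt theorem. For (ii), take for $P$ a Sylow subgroup of $G\times1$. It acts freely on $Y$. Since $M$ is a summand of $\End_\Lambda(M)\otimes M$, it is projective over $\Lambda P$, and hence over $\Lambda G$.
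\end{proof}

\begin{lemma}\label{value}
Let $t\in G$ be an $\ell$-element, with notation as in \S\ref{sec2.3}. There is an integer $m(t)$, independent of $X'$, such that
\[
\omega_{X_1,X'}(tx,g')=\pm\,\zeta_L(x)\det(g')^{m(t)}
\]
for all $\ell$-regular $x\in L$ and $g'\in G'$. The sign does not depend on $x$ and $g'$.
\end{lemma}

\begin{proof}
The Weil representation of an orthogonal sum is the tensor product of those of the summands. So we may assume that $L$ is $GL_m(q^d)$ or $U_m(q^d)$. Then $L\times G'$ acts on $X_1\otimes X'$ through $GL_N(q^d)$ or $U_N(q^d)$, where $N=m\dim X'$. At an element $h$ of this group without eigenvalue $1$, the Weil character is the quadratic character of $\det h$, times a sign which depends only on the group \cite{Ge}. The element $h=tx\otimes g'$ has no eigenvalue $1$, because its $\ell$-part $t\otimes1$ has none. Finally $\det h=\det(tx)^{\dim X'}\det(g')^m$, and $\det t$ has odd order.
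\end{proof}

Let $\Omega$ be a Weil module for $(G,G')$. Lemma \ref{value} gives
\begin{equation}\label{one}
d^{(t,1)}\Omega=\pm\,d^1(\Omega_0\otimes\zeta_L),
\end{equation}
where $\Omega_0$ is a Weil module for $(G_0,G')$. Namely, $\Omega_0$ is $\omega_{X_0,X'}$ multiplied by $\det(g')^{m(t)}$ and by the twist present in $\Omega$.

Let $t'\in G'$ be another $\ell$-element, with centralizer $G_0'\times L'$. Applying the same rule to $\Omega_0$ and $t'$, we obtain a Weil module $\Omega_{00}$ for $(G_0,G_0')$. Split $\WW$ into the four spaces $X_i\otimes X_j'$, and apply Lemma \ref{value} to the two with $i\neq j$. This gives
\begin{equation}\label{two}
d^{(t,t')}\Omega=(d^1\Omega_{00})\otimes\phi
\end{equation}
for some class function $\phi$ on $L\times L'$.

\subsection{The correspondence in characteristic zero}
Following \cite{MQZ}, an irreducible character of $G$ is \emph{theta cuspidal} if its Harish-Chandra restriction to the stabilizer of an isotropic line has no constituent on which $GL_1(q)$ acts by $\zeta$. Let $\sigma$ be a theta cuspidal character of a group in the Witt tower of $G$. The constituents of the Harish-Chandra induction of $\zeta^{\otimes j}\otimes\sigma$ to $G$ will be called a \emph{series}. Every irreducible character lies in a series, and a series containing a theta cuspidal character has only one member.

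Once $\epsilon$ is fixed, the partners of $G$ form two towers. If $G$ is symplectic, these are the two Witt towers of quadratic spaces of the given parity. If $G$ is orthogonal, they are the symplectic tower with the Weil modules normalized as in \cite{MQZ}, and the same tower twisted by $\det$. Let $n(\pi)$ and $\tilde n(\pi)$ be the dimensions at which $\pi$ first occurs in these two towers. Put $\delta=2$ if $G$ is symplectic and $\delta=0$ if $G$ is orthogonal.

\begin{theorem}\label{char0}
Let $\Omega$ be a Weil module for $(G,G')$.

(i) If $\pi\otimes\pi'$ occurs in $\Omega$, then $\Sigma(\pi)$ and $\Sigma(\pi')$ agree after all entries $1$ are deleted. In particular, $b\Omega b'\neq0$ implies $\nu(b)=\nu(b')$.

(ii) The character $\Omega$ is multiplicity free. The lifts of the members of one series of $G$ lie in one series of $G'$.

(iii) At its first occurrence in a tower, the lift of $\pi$ is irreducible, and it is theta cuspidal if $\pi$ is. Distinct characters with the same first occurrence have distinct lifts.

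(iv) One has $n(\pi)+\tilde n(\pi)\le2\dim X+\delta$, with equality if and only if $\pi$ is theta cuspidal.
\end{theorem}

Part (i) is a consequence of the formulas of Srinivasan \cite{S1} and Pan \cite{P1} for the uniform projection of $\omega$, which hold for all odd $q$ by \cite{P2}. It is also part of the main theorems of \cite{P3}. Parts (ii)--(iv) are contained in \cite[Theorems 1.1 and 1.4]{MQZ}. For (iii), note that the members of a series are indexed there by bipartitions $\alpha\times\beta$. The formula of \cite[Theorem 1.4]{MQZ} shows that the first lift of $\alpha\times\beta$ is $\beta^-\times\alpha$, where $\beta^-$ is $\beta$ with its first row removed.

We shall use the following local consequence.

\begin{lemma}\label{match}
Let $c=c_0\otimes c_L$ and $c'=c'_0\otimes c'_{L'}$ be blocks in $b_t$ and $b'_{t'}$. If $(c\otimes c')\,d^{(t,t')}\Omega\neq0$, then $c_0\Omega_{00}c_0'\neq0$ and $\nu(c_L)=\nu(c'_{L'})$.
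\end{lemma}

\begin{proof}
The first assertion follows from \eqref{two}. By \eqref{brauer} we also have $b\Omega b'\neq0$. Hence $\nu(c_0)=\nu(c_0')$ and $\nu(b)=\nu(b')$, by Theorem \ref{char0} (i). Now apply Lemma \ref{local} (i) to both groups.
\end{proof}

\subsection{Projectivity and sources}

\begin{proposition}\label{proj}
If $b$ is locally rigid, then $b\Omega$ is projective over $\Lambda G$.
\end{proposition}

\begin{proof}
Let $t\neq1$ be an $\ell$-element of $G$. By \eqref{brauer} and \eqref{one},
\[
d^{(t,1)}(b\Omega)=\pm\,d^1\big(b_t(\Omega_0\otimes\zeta_L)\big).
\]
This is zero, since $b_t$ contains no character of the form $\pi_0\otimes\zeta_L$. So Lemma \ref{fixed} (ii) applies.
\end{proof}

By \eqref{perm}, every indecomposable summand of a Weil module has an endo-permutation source. We now show that for rigid blocks this source is often trivial. Let $d_\ell$ be the order of $q$ modulo $\ell$.

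\begin{theorem}\label{splendid}
Let $b$ and $b'$ be rigid blocks of $Sp(W)$ and $O(V)$. If $\dim V$ or $d_\ell$ is odd, then $M=b\Omega b'$ is an $\ell$-permutation module.
\end{theorem}

The proof uses the Dade group of an $\ell$-group $Q$, that is, the group of classes of capped endo-permutation $\kk Q$-modules \cite{Da}. We need the following detection theorem \cite{BT}, \cite[\S13]{CT}. \emph{For odd $\ell$, a torsion element of the Dade group is trivial if its deflation-restriction to every section of $Q$ of order $\ell$ is trivial.}

\begin{proof}
Let $Q$ be a vertex of an indecomposable summand of $M$. That summand is relatively $Q$-projective, so it suffices to show that $\omega|_Q$ is a permutation module.

We first note that $M(g)\neq0$ for all $g\in Q$. Indeed, the set $Y$ of Lemma \ref{fixed} has a $Q$-fixed point. Otherwise every indecomposable summand of $M|_Q$, being a summand of $\Lambda[Y]\otimes M$, would have a vertex smaller than $Q$.

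\emph{Step 1. If $g=(t,t')$ is an $\ell$-element with $M(g)\ne0$, then $t$ and $t'$ have the same eigenvalues different from $1$, with the same multiplicities.}

By \eqref{brauer}, there are blocks $c$ and $c'$ as in Lemma \ref{match}. That lemma and Lemma \ref{local} (ii) show that the fixed spaces of $t$ in $W$ and of $t'$ in $V$ have the same codimension.

Now let $\Gamma\neq\{1\}$ be an orbit of eigenvalues under $z\mapsto z^q$ and $z\mapsto z^{-1}$. Let $W_\Gamma$ and $V_\Gamma$ be the corresponding primary components. Let $h\in Sp(W)\times O(V)$ act as $g$ on these two subspaces and trivially on their orthogonal complements. Then $h$ is an $\ell$-element commuting with $g$. It fixes $\WW^g$ pointwise, since $\WW^g$ is the sum of $W^t\otimes V^{t'}$ and of subspaces of the $W_{\Gamma'}\otimes V_{\Gamma'}$. Lemma \ref{fixed} (i), applied to $P=\langle g,h\rangle$, gives $M(h)\neq0$. By the preceding paragraph applied to $h$, we get $\dim W_\Gamma=\dim V_\Gamma$. This proves the claim.

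\emph{Step 2. For every subgroup $A\le Q$, the codimension of $\WW^A$ in $\WW$ is divisible by $2d_\ell$.}

For an ${\bf F}A$-module $U$ write $c(U)=\dim U-\dim U^A$. This number is divisible by $d_\ell$, because the endomorphism field of a nontrivial simple ${\bf F}A$-module contains a primitive $\ell$-th root of unity.

Let $u$ be the Brauer character of $Q$ on $W$, and put $j=\dim V-\dim W$. By Step 1 the Brauer character of $V$ is $u+j$. So that of $\WW$ is
\[
u(g)^2+j\,u(g)=2\,(\wedge^2u)(g)+u(g^2)+j\,u(g).
\]
Squaring permutes the elements of $A$, as $\ell$ is odd. Averaging over $A$, we find
\[
c(\WW)=2\,c(\wedge^2W)+(j+1)\,c(W).
\]
If $\dim V$ is odd, then $j+1$ is even. If $d_\ell$ is odd, then $2d_\ell$ divides $c(W)$, because $c(W)$ is even. The claim follows in both cases.

\emph{Step 3. The module $\omega|_Q$ is a permutation module.}

By \eqref{perm}, $\bar\omega=\kk\otimes\omega|_Q$ is an endo-permutation module, and it is capped since $Q$ fixes $0\in\WW$. The sum of four squares is a split quadratic form over ${\bf F}$. Hence $\WW^{\oplus4}$ has a $Q$-stable Lagrangian, and $\bar\omega^{\otimes4}$ is the permutation module of functions on it. Thus the class of $\bar\omega$ in the Dade group is torsion.

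Let $A\triangleleft B\le Q$ with $|B/A|=\ell$. The deflation-restriction of $\bar\omega$ to $B/A$ is represented by a module $E$ such that $\End_\kk(E)$ is the Brauer quotient of $\End_\kk(\bar\omega)$ at $A$. By \eqref{perm}, this quotient is the permutation module $\kk[\WW^A]$. Write $E=C^{\oplus m}\oplus(\text{free})$, where the cap $C$ has dimension $1$ or $\ell-1$. Then
\[
\dim E=|\WW^A|^{1/2},\qquad m=|\WW^B|^{1/2}.
\]
These two powers of $q$ are congruent modulo $\ell$, by Step 2. So $\dim C=1$. By the detection theorem, the class of $\bar\omega$ is trivial; that is, $\kk$ is a direct summand of $\bar\omega$.

Since $\End_\Lambda(\omega)$ is a permutation module, $\End_{\Lambda Q}(\omega)$ maps onto $\End_{\kk Q}(\bar\omega)$. Lifting an idempotent, we obtain a summand $\lambda$ of $\omega|_Q$ of rank one. Then $\lambda^{-1}\otimes\omega|_Q$ is a summand of $\End_\Lambda(\omega)$, so it is a permutation module. By the formula used in Lemma \ref{value}, $\omega(g)=\pm|\WW^g|^{1/2}$ for $g\in Q$. Hence $\lambda(g)$ is a rational root of unity of odd order, and $\lambda=1$.
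\end{proof}

\subsection{Dual pairs of equal rank}
We can now prove a general form of Theorem \ref{main1}.

\begin{theorem}\label{equal}
Let $\dim W=2n\ge2$.

(i) Let $\dim V=2n+1$, and let $e$ and $e'$ be the sums of the pure blocks of $Sp(W)$ and $SO(V)$. Then $e\omega=\omega e'$ is a splendid equivalence between $e$ and $e'$. It takes a label with eigenvalues $x_1^{\pm1},\ldots,x_n^{\pm1},1$ to one with eigenvalues $-x_1^{\pm1},\ldots,-x_n^{\pm1}$.

(ii) Let $V^\pm$ be the two quadratic spaces of dimension $2n$. The sum of the pure blocks of $Sp(W)$, for $\epsilon=1$, splits as $e^++e^-$, where $e^\pm\omega_{W,V^\pm}$ is an equivalence between $e^\pm$ and the sum of the pure blocks of $O(V^\pm)$.
\end{theorem}

\begin{proof}
Let $\pi$ lie in a pure block of one of the groups $Sp(W)$, $O(V)$, $O(V^\pm)$. Then $1\notin\Sigma(\pi)$, so $\pi$ is theta cuspidal. By Theorem \ref{char0} (i), it does not occur with a group of rank less than $n$, and any lift to rank $n$ lies in a pure block. Now apply the equality in Theorem \ref{char0} (iv). For $Sp(W)$ in case (i) and for $O(V^\pm)$ in case (ii), we find that $\pi$ first occurs in rank $n$ in both towers. For $O(V)$ in case (i) and for $Sp(W)$ in case (ii), it occurs in rank $n$ in exactly one tower. All these lifts are irreducible, by Theorem \ref{char0} (iii).

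In case (i) we have $O(V)=SO(V)\times\{\pm1\}$. Exactly one of the two extensions of each character in $e'$ occurs in $\omega$. So $e\omega=\omega e'$ gives a bijection between the characters of $e$ and those of $e'$. In case (ii) we obtain a bijection between the characters in the pure blocks of $Sp(W)$ and those in the pure blocks of the two groups $O(V^\pm)$.

Pure blocks are rigid, so the modules in question are projective on both sides, by Lemma \ref{local} and Proposition \ref{proj}. They are equivalences by Lemma \ref{broue}. In case (i) the equivalence is splendid by Theorem \ref{splendid}, and the assertion on labels is Theorem \ref{char0} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $\epsilon=-1$ the unipotent blocks of $Sp_{2n}(q)$ are pure. By Theorem \ref{equal} (i) they correspond to the blocks of $SO(V)$ whose labels have $\ell'$-part $-1$, and these are the $\theta$-blocks. Write $\Theta$ for the equivalence. It remains to compare Harish-Chandra series.

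We use Kudla's formula \cite[Chap. 3, IV.5]{MVW}, as in \cite[\S4]{LW}. The Harish-Chandra restriction of $\omega$ to $GL_j\times SO_{2(n-j)+1}$ is a sum of terms indexed by $0\le i\le j$. In the $i$-th term, the representation of $GL_j$ is induced from $GL_{j-i}\times GL_i$, with $GL_{j-i}$ acting trivially. For $i<j$ its labels therefore have the eigenvalue $1$, and the term does not contribute to the pure blocks. The term $i=j$ is induced from $GL_j\times Sp_{2(n-j)}$. It is the product of the Weil representation in rank $n-j$ and the regular bimodule of $GL_j$ twisted by the quadratic character $\chi$ of $GL_j$. Hence, for every character $\pi$ in a pure block,
\[
\sR_{GL_j\times SO_{2(n-j)+1}}\Theta(\pi)=\Theta_j\big(\sR_{GL_j\times Sp_{2(n-j)}}\pi\big),\qquad
\Theta_j(\rho\otimes\pi_0)=\chi\rho^\vee\otimes\Theta(\pi_0).
\]

All maps in this identity commute with reduction modulo $\ell$, and reduction is surjective on Grothendieck groups. So the identity also holds for simple modules over $\kk$. Both $\Theta$ and $\Theta_j$ take simple modules to simple modules. Over either field, the Harish-Chandra series of a simple module is determined by the composition factors of its minimal nonzero Harish-Chandra restrictions \cite{Hi}. By transitivity of restriction, $\Theta$ takes the series of a cuspidal module $\rho_1\otimes\cdots\otimes\rho_m\otimes\sigma$ to the series of $\chi\rho_1^\vee\otimes\cdots\otimes\chi\rho_m^\vee\otimes\Theta(\sigma)$.
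\end{proof}

Twisting by $\chi$ is a splendid equivalence between the $\theta$-blocks and the unipotent blocks of $SO(V)$, so Corollary \ref{BC} follows.

\section{Theta correspondence and blocks in arbitrary rank}\label{sec4}

We return to an arbitrary dual pair $(G,G')$, and begin with the necessary condition.

\begin{proposition}\label{necessary}
If $M=b\Omega b'$ is an equivalence between the blocks $b$ and $b'$, then both blocks are locally rigid.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $b$. Suppose that $t\neq1$, and that $c=c_0\otimes c_L$ is a block in $b_t$ with $\nu(c_L)=0$. By \S\ref{sec2.1} there is $\pi\in b$ with $c\,d^t\pi\neq0$. The character of $M$ is $\sum_{\pi\in b}\pi\otimes\pi'$, where the $\pi'$ are linearly independent. So there are an $\ell$-element $t'\in G'$ and a block $c'=c_0'\otimes c'_{L'}$ in $b'_{t'}$ with $(c\otimes c')\,d^{(t,t')}\Omega\neq0$. By Lemma \ref{match},
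\begin{equation}\label{nonzero}
c_0\Omega_{00}c_0'\neq0\qquad\text{and}\qquad\nu(c'_{L'})=0 .
\end{equation}
In particular $\zeta_L\in c_L$ and $\zeta_{L'}\in c'_{L'}$.

On the other hand, $M$ is projective over $\Lambda G$. It is therefore projective over any subgroup $\langle(tx,g')\rangle$ with $x\in C_G(t)$ and $g'\in G'$ both $\ell$-regular. Hence $d^{(t,1)}M=0$. Taking the component in $c$ and using \eqref{brauer} and \eqref{one}, we get $d^1(c_0\Omega_0b')=0$. Evaluation at the identity gives $c_0\Omega_0b'=0$.

Now apply $d^{(1,t')}$ to this equation and take the component in $c'$. In the same way we get $c_0\Omega_{00}c_0'=0$, which contradicts \eqref{nonzero}.
\end{proof}

The next proposition is an integral version of the descent along first occurrences used in \cite{AM,LW}.

\begin{proposition}\label{descent}
Let $b$ be a locally rigid block of $G$. There are blocks $b=b_0,b_1,\ldots,b_N$ of groups $G^{(0)},\ldots,G^{(N)}$, and Weil modules $\Omega_i$ for $(G^{(i)},G^{(i+1)})$, such that each $b_i\Omega_ib_{i+1}$ is an equivalence and $b_N$ is pure. The orthogonal spaces in the chain all have the same parity. The group $G^{(N)}$ is symplectic if this parity is odd, and orthogonal if it is even.

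Moreover $b$ is rigid, and it contains at most one character from each series.
\end{proposition}

\begin{proof}
Among the partners of $G$ in both towers, choose $X'$ of least dimension such that $b\Omega\neq0$ for some Weil module $\Omega$. The module $b\Omega$ is projective over $\Lambda G$ by Proposition \ref{proj}.

It is also projective over $\Lambda G'$. Indeed, let $t'\neq1$ be an $\ell$-element of $G'$. Then \eqref{one}, with the two groups exchanged, expresses $d^{(1,t')}(b\Omega)$ in terms of $b\Omega_0$, where $\Omega_0$ is a Weil module for $X$ and the fixed space of $t'$. This vanishes by the minimality of $\dim X'$, and Lemma \ref{fixed} (ii) applies.

Every character of $b$ which occurs in $\Omega$ has its first occurrence there. By Theorem \ref{char0} (iii), the hypotheses of Lemma \ref{broue} hold. So $b\Omega$ is an equivalence between $b$ and a block $b_1$ of $G^{(1)}=G'$. This block is locally rigid by Proposition \ref{necessary}, and we can repeat the construction.

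By Theorem \ref{char0} (iv) we have $\dim X'\le\dim X+\delta/2$, so the ranks of the $G^{(i)}$ do not increase. Choose $N$ such that $G^{(N)}$ has the type stated in the proposition and the same rank as $G^{(N+1)}$. For this pair $\dim X'=\dim X+\delta/2$. By minimality and Theorem \ref{char0} (iv), every $\pi\in b_N$ is theta cuspidal. So is its lift $\pi'$ to $G^{(N+1)}$.

We show that $b_N$ is pure. By Theorem \ref{char0} (i), the multisets $\Sigma(\pi)$ and $\Sigma(\pi')$ contain the entry $1$ equally often, say $2a$ times. These entries contribute a factor to the connected centralizer of the label. The factor has type $D_a$ for $\pi$, and type $B_a$ or $C_a$ for $\pi'$.

Consider a Deligne-Lusztig character $R_{S,\theta}$ such that $\theta$ equals $\zeta$ on some factor $GL_1(q^d)$ of $S$. It is orthogonal to the constituents of a theta cuspidal character, because the unipotent characters of $GL_d(q)$ lie in the principal series. Now use Lusztig's Jordan decomposition \cite{L2}. The unipotent characters of the two factors which it attaches to $\pi$ and $\pi'$ are orthogonal to $R_{S,1}$ for every maximal torus $S$ that is not anisotropic. Hence they are cuspidal. By \cite{L1}, the number $a$ is then both a square and of the form $k(k+1)$, so $a=0$. As this holds for all $\pi\in b_N$, the block $b_N$ is pure.

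The chain gives a bijection between the characters of $b$ and those of $b_N$. It preserves the entries of $\Sigma$ different from $1$, so $b$ is rigid. By Theorem \ref{char0} (ii), it takes two characters in one series to two characters in one series. These are theta cuspidal, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $b\omega b'$ is an equivalence, then it is nonzero, and both blocks are rigid by Propositions \ref{necessary} and \ref{descent}.

Conversely, suppose that $b$ and $b'$ are rigid and that $M=b\omega b'\neq0$. Both blocks are locally rigid by Lemma \ref{local}. So $M$ is projective on both sides, by Proposition \ref{proj}. By Theorem \ref{char0} (ii), its character is multiplicity free, and the characters of $b'$ paired with a given $\pi\in b$ lie in one series. There is at most one such character, by Proposition \ref{descent}. The same holds with the two groups exchanged. By Lemma \ref{broue}, $M$ is an equivalence between nonzero sums of blocks contained in $b$ and $b'$, and thus between $b$ and $b'$. This proves (i).

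Part (ii) follows from \eqref{perm} and Theorem \ref{splendid}. Part (iii) is Proposition \ref{descent}.
\end{proof}

As an application, we obtain a Jordan decomposition for a class of isolated blocks.

\begin{corollary}\label{isolated}
Let $b$ be a block of a symplectic or orthogonal group $G$ whose labels have $\ell'$-part $s$ with $s^2=1$. Suppose that, for some sign $\eta$, no character of $b$ has a label with an eigenvalue $\eta z$, where $z\neq1$ has $\ell$-power order. Then $b$ is Morita equivalent to a unipotent block of a symplectic or even orthogonal group.

If $G$ is odd orthogonal, or if $G$ is symplectic and $\eta=-1$, then $b$ is splendidly Morita equivalent to a unipotent block of a symplectic group.
\end{corollary}

\begin{proof}
If $G$ is orthogonal, twisting by $\chi$ multiplies labels by $-1$, so we may assume that $\eta=1$. Then in all cases $b$ is rigid for $\epsilon=\eta$. Apply Proposition \ref{descent}. By Theorem \ref{char0} (i), every entry of $\Sigma(\pi)$, $\pi\in b_N$, has $\ell'$-part $-1$.

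If the orthogonal spaces in the chain have odd dimension, then $G^{(N)}$ is symplectic and its sign is $-1$. So $b_N$ is unipotent, and all steps are splendid by Theorem \ref{splendid}. Otherwise $G^{(N)}$ is even orthogonal, and the twist of $b_N$ by $\chi$ is unipotent.
\end{proof}

In particular, by Theorem \ref{equal} (ii), the blocks of $Sp_{2n}(q)$ for which $s$ has the eigenvalue $-1$ with multiplicity $2n$ are together Morita equivalent to the unipotent blocks of $O^+_{2n}(q)$ and $O^-_{2n}(q)$.

We close with some remarks on the hypotheses. The prime $2$ must be excluded. The unipotent $2$-block of $SL_2(q)$ has three simple modules, while that of $SO_3(q)=PGL_2(q)$ has two.

The conditions in Theorem \ref{main2} (ii) cannot both be dropped. Let $\ell\mid q+1$. For the pair $(SL_2,O_2^-)$, the equivalence of Theorem \ref{equal} (ii) takes the linear character $\chi$ to a character of degree $(q-1)/2$. This character has the value $-1$ at nontrivial $\ell$-elements, so the equivalence is not splendid.

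Finally, Corollary \ref{isolated} falls short of Brou\'e's conjecture that the Jordan decomposition of every block comes from a Morita equivalence. It does not cover the isolated blocks which have positive weight at both eigenvalues $1$ and $-1$. By Theorem \ref{main2} (i), no summand $b\omega b'$ is an equivalence for such a block, so they require a different bimodule. We do not know whether they admit a Jordan decomposition with an endo-permutation source.

\end{document}
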